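\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\def\P{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\title[A short proof of a regularity bound for threefolds]{A short proof of the Castelnuovo-Mumford regularity bound for threefolds with rational singularities}
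\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14N05, 14B05, 13D02}
\keywords{Castelnuovo-Mumford regularity, generic projection, threefold, rational singularity, derivation}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Niu and Park that a non-degenerate projective threefold $X$ of degree $d$ and codimension $e$ with rational singularities satisfies $\reg(X)\leq d-e+2$. The same argument gives the Eisenbud-Goto bound $d-e+1$ for every surface with isolated singularities. In place of a classification of the exceptional fibers of a generic projection, we use one determinantal ideal and differentiation with respect to the center of projection.
\end{abstract}

\maketitle

\section{Introduction}

\noindent All varieties are complex, reduced and irreducible. A coherent sheaf $\sF$ on a projective space is \emph{$m$-regular} if $H^i(\sF(m-i))=0$ for all $i>0$, and it is then $(m+1)$-regular as well. The \emph{Castelnuovo-Mumford regularity} $\reg(X)$ of a variety $X\subseteq\P^r$ is the least $m$ for which its ideal sheaf is $m$-regular. For $m\geq 0$, the inequality $\reg(X)\leq m+1$ amounts to two conditions: $\sO_X$ is $m$-regular, and $X$ is \emph{$m$-normal}, meaning that every section of $\sO_X(m)$ comes from a form of degree $m$.

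Eisenbud and Goto \cite{EG} conjectured that $\reg(X)\leq d-e+1$ when $X$ is non-degenerate of degree $d$ and codimension $e$. This holds for curves \cite{GLP}, for smooth surfaces \cite{P,L}, and for several classes of normal surfaces \cite{Ni}, \cite[Remark 3.8]{NP}. It is false in general by McCullough-Peeva \cite{MP}, and already for singular surfaces by Han-Kwak \cite{HK}. One therefore asks which singularities allow a bound of this shape. Kwak \cite{Kw1} obtained the bound $d-e+2$ for smooth threefolds, and Niu and Park extended it as follows.

\begin{theorem}[{\cite[Theorem 1.1]{NP}}]\label{main}
A non-degenerate normal projective threefold $X\subseteq\P^r$ of degree $d$ and codimension $e$ with rational singularities satisfies
$$
\reg(X)\leq d-e+2.
$$
\end{theorem}

Our aim is a simpler proof of this theorem. The argument is insensitive to finitely many bad points and treats surfaces at the same time, so we give it in the following form.

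\begin{theorem}\label{general}
Let $X\subseteq\P^r$ be a non-degenerate projective variety of dimension $n\in\{2,3\}$, degree $d$ and codimension $e$. If $X$ has rational singularities outside a finite set, then
$$
\reg(X)\leq d-e+n-1.
$$
\end{theorem}

For $n=2$ this is the Eisenbud-Goto bound for all surfaces with isolated singularities, in particular for all normal surfaces, which to our knowledge is new. The sharper bound for threefolds of codimension two in \cite[Theorem 1.2]{NP} is a separate result and is not treated here.

Like the earlier proofs, ours starts from a construction of Lazarsfeld \cite{L} (see also \cite{Kw2}). Let $\pi\colon X\to\P^4$ be a generic projection of a threefold, and let $V$ be the span of the coordinates that it forgets. There is an exact sequence
$$
0\to E\to \sO_{\P^4}\oplus \big(V\otimes\sO_{\P^4}(-1)\big)\oplus \big(S^2V\otimes\sO_{\P^4}(-2)\big)\to\pi_*\sO_X\to\sQ\to0 .
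$$
Following Kwak, Niu and Park show that a single cubic generates $\sQ$, and they add this cubic to make the map surjective. For that they need a description of every fiber of $\pi$, which takes up most of their paper. It rests on Ran's (dimension+2)-secant lemma \cite{R}, a bound for the variety of $4$-secant lines, a new theorem on secant lines meeting the singular locus, the Brian\c{c}on-Skoda theorem, and several dimension counts on flag varieties. We use none of these. We keep the cokernel $\sQ$ and argue in three steps.
\begin{enumerate}[\indent$(1)$]
\item The sheaf $\sQ$ has finite length. This can be checked over one hyperplane, where it is a statement about a surface.
\item Lazarsfeld's estimate still applies to $E$, although $E$ is only reflexive. Moreover, the top exterior power of $E^*$ gives a $(d-e-1)$-regular ideal sheaf annihilating $\sQ$. So the forms of degree $d-e+1$ reach every element of the submodule of $\sQ$ generated by cubics.
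\item Differentiating the last statement with respect to the center of projection shows that these forms reach all of $\sQ$.
\end{enumerate}
The fibers over the support of $\sQ$ are never examined. Beyond duality and other basic facts, we rely on Grauert-Riemenschneider vanishing, Artin's formula for the embedding dimension of a rational surface singularity, and the subadditivity of regularity under tensor products. Each is stated where it is used.

Several ingredients have antecedents. Step (1) is known \cite{Ma,Ni}. The proof included here follows Niu at singular points and adapts a deformation argument of Beheshti-Eisenbud \cite[Section 3]{BE} at smooth points. The cohomological computation in step (2) is Lazarsfeld's, and the use of an ideal of minors of known regularity goes back to \cite{GLP}. Step (3) is an infinitesimal form of the principle behind Galligo's theorem on generic initial ideals; compare Green's partial elimination ideals \cite{Gr}. Our contribution is the observation that the annihilator in (2) and the derivations in (3) together make the classification of fibers unnecessary.

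\medskip

Section \ref{dersec} constructs the derivations and proves the lemma needed for step (3). Sections \ref{fibersec} and \ref{kersec} carry out steps (1) and (2), and Section \ref{proofsec} deduces the theorems.

\section{Generic Coordinates and Derivations}\label{dersec}

\noindent In this section we choose the projection and explain how to differentiate with respect to it. From now on $X$ is as in Theorem \ref{general}. We assume $e\geq1$, the case $X=\P^r$ being trivial.

Fix a general linear form $x_0$ and put $Y:=X\cap\{x_0=0\}$. Then $Y$ misses the finitely many non-rational singularities of $X$. Rational singularities pass to a general hyperplane section, as one sees by restricting a resolution. Hence $Y$ is a smooth curve if $n=2$, and a surface with rational singularities if $n=3$.

Let $\xi_0,\ldots,\xi_r$ be the given coordinates on $\P^r$, and let $k\subseteq\C$ be a countable field over which $X$ and $x_0$ are defined. Complete $x_0$ to a coordinate system by general linear forms
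$$
x_i=\sum_{j=0}^r t_{ij}\xi_j\qquad(1\leq i\leq r)
$$
whose coefficients $t_{ij}\in\C$ are algebraically independent over $k$. Such tuples $(t_{ij})$ are Zariski dense, so this requirement is compatible with finitely many generality conditions. Our projection is the finite morphism
$$
\pi=(x_0:\cdots:x_{n+1})\colon X\longrightarrow\P^{n+1}.
$$
We call the remaining $e-1$ coordinates $x_{n+2},\ldots,x_r$ \emph{vertical}, and denote their span by $V$.

\begin{lemma}\label{der}
For $1\leq a,b\leq r$, the homogeneous coordinate ring of $X$ has a $k$-linear derivation $D_{ab}$ such that
$$
D_{ab}(\C)\subseteq\C,\qquad D_{ab}x_a=x_b,\qquad D_{ab}x_i=0\ \text{ for } 0\leq i\leq r,\ i\neq a.
$$
\end{lemma}

\begin{proof}
The derivation $\sum_j t_{bj}\,\partial/\partial t_{aj}$ of the field $k(t_{ij})$ extends to a derivation of $\C$, since the characteristic is zero. Let it act on $\C[\xi_0,\ldots,\xi_r]$ through the coefficients. It has the stated effect on the $x_i$. It preserves the ideal of $X$, because that ideal is generated by polynomials with coefficients in $k$.
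\end{proof}

Setting $x_0=1$, let $R$ be the coordinate ring of the affine variety $X\setminus Y$. It is a module over the polynomial ring $P:=\C[x_1,\ldots,x_{n+1}]$. We consider two filtrations of $R$ by $\C$-subspaces:
\begin{align*}
F_m&:=\text{the span of the monomials of total degree $\leq m$ in $x_1,\ldots,x_r$},\\
G_j&:=PF_j=\text{the span of the monomials of vertical degree $\leq j$}.
\end{align*}

\begin{lemma}\label{propagate}
If $G_n\subseteq F_m+G_{n-1}$, then $R=F_m+G_{n-1}$.
\end{lemma}

\begin{proof}
Put $W:=F_m+G_{n-1}$, and let $x_b$ be vertical. The derivation $D_{1b}$ kills $x_0$, so it acts on $R$. It maps $F_m$ into $F_m$ and $G_{n-1}$ into $G_n$. By hypothesis it therefore preserves $W$. For any monomial $u$, the element $D_{1b}(x_1u)$ is a positive integer multiple of $x_bu$. Since $W$ contains the monomials of vertical degree $0$, induction on the vertical degree shows that it contains all monomials.
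\end{proof}

\section{Fibers over a Hyperplane}\label{fibersec}

\noindent Here we show that the cokernel in Lazarsfeld's construction has finite length. Write $\sO=\sO_{\P^{n+1}}$. Multiplication by forms in the vertical coordinates gives an exact sequence
\begin{equation}\label{basic}
0\longrightarrow E\longrightarrow B:=\bigoplus_{j=0}^{n-1}S^jV\otimes\sO(-j)\stackrel{w}{\longrightarrow}\pi_*\sO_X\longrightarrow\sQ\longrightarrow0,
\end{equation}
which defines $E$ and $\sQ$. Let $\sG$ be the image of $w$. On the chart $x_0\neq0$, the sheaves $\sG$ and $\sQ$ correspond to the $P$-modules $G_{n-1}$ and $R/G_{n-1}$.

\begin{proposition}\label{fibers}
Let $y\in\P^{n+1}$ lie on the hyperplane $x_0=0$, so that the fiber $X_y:=\pi^{-1}(y)$ is a subscheme of $Y$.
\begin{enumerate}[\indent$(1)$]
\item If $X_y$ contains a singular point of $Y$, then $\sO_{X_y}$ is a local ring whose maximal ideal has square zero.
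\item Otherwise $X_y$ has length at most $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Here $n=3$. Let $p$ be one of the finitely many singular points of $Y$, and let $\mu$ be its multiplicity. The forms $x_1,\ldots,x_4$ were chosen after $Y$, so the fiber through $p$ is cut out on $Y$ by three general hyperplanes through $p$. These have no other common point on the surface $Y$. By Artin \cite{A}, a rational surface singularity of multiplicity $\mu$ has embedding dimension $\mu+1$. The quotient of the Cohen-Macaulay ring $\sO_{Y,p}$ by the equations of two of the hyperplanes thus has length $\mu$ and embedding dimension $\mu-1$. Its maximal ideal therefore has square zero, and the same follows for $\sO_{X_y}$.

\smallskip

\noindent (2) Suppose that $X_y$ has a subscheme $Z$ of length $n+1$. After renumbering $x_1,\ldots,x_{n+1}$, we may work in the chart $x_{n+1}=1$ of $Y$, where $X_y$ is defined by $x_1-y_1,\ldots,x_n-y_n$ for some $y_i\in\C$. Let $M$ be the cokernel of
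$$
T_Y\otimes\sO_Z\longrightarrow\sO_Z^{\oplus n},\qquad\theta\longmapsto(\theta x_1,\ldots,\theta x_n),
$$
and let $\epsilon_1,\ldots,\epsilon_n\in M$ be the images of the standard basis. Since $T_Y$ is locally free of rank $n-1$ along $Z$, we have $\dim_\C M\geq n+1$. We reach a contradiction by showing that the $\epsilon_i$ span $M$ over $\C$.

At each $p\in Z$ the ideal $I_Z$ is monomial in suitable formal coordinates on $Y$. This is clear on a curve. In $\C[[s,t]]$, with maximal ideal $\fm$, a proper ideal of colength at most $4$ is equivalent to $(s,t^j)$ if it is not contained in $\fm^2$. Otherwise it is $\fm^2$, or it is generated by $\fm^3$ and a pencil of quadrics, which we may take to be $\langle s^2,t^2\rangle$ or $\langle s^2,st\rangle$.

Let $1\leq a\leq n$ and let $x_b$ be vertical. The derivation $D=D_{ab}$ kills $x_0$ and $x_{n+1}$, so it acts on our chart of $Y$, and hence on $\widehat{\sO}_{Y,p}$. In the coordinates just chosen, write $D=D'+\theta$, where $D'$ applies $D|_\C$ to the coefficients of a power series. Then $\theta$ is a $\C$-linear derivation, and $D'$ preserves the monomial ideal $I_Z$. As $x_i-y_i\in I_Z$, we get
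$$
\theta x_i=\theta(x_i-y_i)\equiv D(x_i-y_i)=\delta_{ia}x_b-Dy_i\pmod{I_Z}.
$$
The numbers $Dy_i\in\C$ do not depend on $p$, so $x_b\epsilon_a=\sum_i(Dy_i)\epsilon_i$ in $M$. Thus the $\C$-span of the $\epsilon_i$ is stable under the vertical coordinates. The other coordinates act on $M$ as scalars. This span is therefore a submodule, and so it equals $M$.
\end{proof}

\begin{corollary}\label{finite}
The support of $\sQ$ is a finite subset of the chart $x_0\neq0$.
\end{corollary}

\begin{proof}
The space $\sQ\otimes\C(y)$ is the quotient of $\sO_{X_y}$ by the polynomials of degree $\leq n-1$ in the dehomogenized vertical coordinates, and these coordinates generate the algebra $\sO_{X_y}$. An algebra of either kind in Proposition \ref{fibers} is spanned by the monomials of degree $\leq n-1$ in any set of generators. By Nakayama's lemma, the support of $\sQ$ misses the hyperplane $x_0=0$. Being closed in $\P^{n+1}$, it is finite.
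\end{proof}

\section{The Kernel and a Determinantal Ideal}\label{kersec}

\noindent We now run Lazarsfeld's argument \cite{L} without assuming that $w$ is surjective. Two facts about coherent sheaves on a projective space let us ignore finite sets.
\begin{enumerate}[\indent(a)]
\item If $\sF\to\sF'$ is an isomorphism outside a finite set, then $H^i(\sF(j))\to H^i(\sF'(j))$ is surjective for all $i>0$ and all $j$. This holds because the kernel and cokernel have no higher cohomology.
\item If $\sF$ and $\sF'$ are $0$-regular and $\sF$ is locally free outside a finite set, then $\sF\otimes\sF'$ is $0$-regular. This is a special case of \cite[Proposition 1.5]{Si}, and is proved by tensoring a linear resolution of one sheaf with the other.
\end{enumerate}

Let $\omega_X$ be the dualizing sheaf of $X$, and let $f\colon\widetilde X\to X$ be a resolution. Where $X$ has rational singularities, it is Cohen-Macaulay and $f_*\omega_{\widetilde X}\to\omega_X$ is an isomorphism \cite[Theorem 5.10]{KM}. The Grauert-Riemenschneider theorem \cite{GR} states that $H^i(X,(f_*\omega_{\widetilde X})(j))=0$ for $i,j>0$. So (a) gives
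\begin{equation}\label{kodaira}
H^i(X,\omega_X(j))=0\qquad\text{for }i,j>0.
\end{equation}

The sheaf $\sG=B/E$ has pure codimension one. Its subsheaf $E^{**}/E$, being supported in codimension at least two, is zero. Thus $E$ is reflexive, of rank $\rho:=\rank B$. By Corollary \ref{finite}, $\sG$ is Cohen-Macaulay outside a finite set, so $E$ is locally free outside that set. Put
$$
N:=E^*(-2)\qquad\text{and}\qquad c:=d-e-1\geq0.
$$
Since $c_1(\sG)=d$ and $c_1(B(2))=2+(e-1)$, we have $c_1(N)=c$.

\begin{lemma}\label{N}
The sheaf $N$ is $0$-regular.
\end{lemma}

\begin{proof}
As $\sQ$ has finite length and $n+1\geq3$, we have $\sExt^i(\sQ,\sO)=0$ for $i\leq2$. Together with duality for the finite morphism $\pi$, this gives
$$
\sExt^1(\sG,\sO)=\sExt^1(\pi_*\sO_X,\sO)=\pi_*\omega_X(n+2).
$$
Dualizing $0\to E\to B\to\sG\to0$ now yields
$$
0\longrightarrow B^*(-2)\longrightarrow N\longrightarrow\pi_*\omega_X(n)\longrightarrow0.
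$$
For $0<i<n$, the vanishing of $H^i(N(-i))$ follows from \eqref{kodaira}.

By Serre duality, $H^{n+1}(N(-n-1))$ is dual to $H^0(E(1))$. This is the space of linear forms vanishing on $X$, which is zero. Likewise $H^{n+1}(N(-n))$ is dual to $H^0(E)=0$, so we have an exact sequence
$$
0\longrightarrow H^n(N(-n))\longrightarrow H^n(\omega_X)\longrightarrow H^{n+1}(B^*(-n-2))\longrightarrow0.
$$
The last two spaces are dual to $\Hom(\omega_X,\omega_X)=\C$ and $H^0(B)=\C$. Hence $H^n(N(-n))=0$.
\end{proof}

\begin{proposition}\label{ideal}
The sheaf $E$ is $(c+2)$-regular, and there is a $c$-regular ideal sheaf $\sJ\subseteq\sO$ of finite colength such that $\sJ\sQ=0$.
\end{proposition}

\begin{proof}
The exterior powers of $N$ are direct summands of its tensor powers, so they are $0$-regular by Lemma \ref{N} and (b). Consider the determinant and the map that it induces by wedge product:
$$
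\det\colon\textstyle\bigwedge^\rho N\longrightarrow(\bigwedge^\rho N)^{**}=\sO(c),\qquad
\bigwedge^{\rho-1}N\longrightarrow\sHom(N,\sO(c))=E(c+2).
$$
Both are isomorphisms outside a finite set. Define $\sJ(c)$ to be the image of $\det$. Then $\sJ$ has finite colength, and (a) shows that $\sJ(c)$ and $E(c+2)$ are $0$-regular.

To see that $\sJ\sQ=0$, fix a closed point $y$ and trivialize $\sO(1)$ near it. The ideal $\sJ_y$ is generated by the elements $h=\det(\sigma_1\wedge\cdots\wedge\sigma_\rho)$ with $\sigma_i\in N_y=E_y^*$. Let $\tau_i\in E_y=N_y^*$ be the functional obtained by leaving the $i$-th entry of this determinant variable. Cramer's rule gives
$$
hv=\sum_{i=1}^\rho\sigma_i(v)\tau_i\qquad\text{for all }v\in E_y,
$$
an identity that can be checked at the generic point because $E$ is torsion free. So multiplication by $h$ on $E_y$ factors through a free module. Since $\sO_y$ has depth at least $3$, it follows that $h$ annihilates the local cohomology module $H^2_y(E)$. Finally, $H^0_y(\pi_*\sO_X)=0$ and $H^1_y(B)=0$, so \eqref{basic} gives inclusions
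$$
\sQ_y=H^0_y(\sQ)\hookrightarrow H^1_y(\sG)\hookrightarrow H^2_y(E).
$$
Thus $h\sQ_y=0$.
\end{proof}

\section{Proof of the Regularity Bound}\label{proofsec}

\noindent It remains to combine Proposition \ref{ideal} with Lemma \ref{propagate}.

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
Theorem \ref{main} is contained in the case $n=3$ of Theorem \ref{general}. Put $m:=c+n-1=d-e+n-2$. We must show that $\sO_X$ is $m$-regular and that $X$ is $m$-normal. Since $m+1\geq c+2$, the sheaf $E$ is $(m+1)$-regular.

For $1\leq i\leq n$ we have $H^i(B(m-i))=0$ and $H^{i+1}(E(m-i))=0$, hence $H^i(\sG(m-i))=0$. By (a), applied to $\sG\subseteq\pi_*\sO_X$, the sheaf $\sO_X$ is $m$-regular.

For $m$-normality, consider the exact sequence
$$
0\longrightarrow H^0(\sG(m))\longrightarrow H^0(\sO_X(m))\longrightarrow H^0(\sQ(m))=R/G_{n-1},
$$
where the last identification comes from Corollary \ref{finite} on setting $x_0=1$. As $H^1(E(m))=0$, every section of $\sG(m)$ lifts to $B(m)$, and so comes from a form of degree $m$. The image of the forms of degree $m$ in $R/G_{n-1}$ is the image of $F_m$. It therefore suffices to prove that $R=F_m+G_{n-1}$.

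Let $J\subseteq P$ be the ideal defined by $\sJ$. Since $\sJ$ has finite colength and $H^1(\sJ(c-1))=0$, every element of $P$ is congruent modulo $J$ to a polynomial of degree $\leq c-1$ (to zero, if $c=0$). Since $\sJ\sQ=0$, we have $JR\subseteq G_{n-1}$. Consequently
$$
G_n=PF_n\subseteq F_{c-1+n}+JR\subseteq F_m+G_{n-1},
$$
and Lemma \ref{propagate} gives $R=F_m+G_{n-1}$. Hence $\reg(X)\leq m+1=d-e+n-1$.
\end{proof}

\begin{remark}
The proof also applies to a normal threefold $X$ with Cohen-Macaulay Du Bois singularities. As recalled in \cite[Section 5]{NP}, such an $X$ satisfies Kodaira vanishing \eqref{kodaira}, and $Y$ is a normal Du Bois surface. At a point of such a surface, $\fm^3$ lies in every minimal reduction of the maximal ideal $\fm$ \cite[Lemma 3.5]{Sh}. So in Proposition \ref{fibers} (1) the maximal ideal has cube zero, which is enough for Corollary \ref{finite} when $n=3$. We obtain $\reg(X)\leq d-e+2$ in place of the bound $d-e+3+\binom{e+1}{3}$ of \cite[Remark 5.2]{NP}.
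\end{remark}

\begin{thebibliography}{GLP}

\bibitem[A]{A} M. Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem[BE]{BE} R. Beheshti and D. Eisenbud, \emph{Fibers of generic projections}, Compos. Math. \textbf{146} (2010), 435--456.

\bibitem[EG]{EG} D. Eisenbud and S. Goto, \emph{Linear free resolutions and minimal multiplicity}, J. Algebra \textbf{88} (1984), 89--133.

\bibitem[GR]{GR} H. Grauert and O. Riemenschneider, \emph{Verschwindungss\"atze f\"ur analytische Kohomologiegruppen auf komplexen R\"aumen}, Invent. Math. \textbf{11} (1970), 263--292.

\bibitem[Gr]{Gr} M. Green, \emph{Generic initial ideals}, in Six lectures on commutative algebra, Progr. Math. \textbf{166}, Birkh\"auser, 1998, 119--186.

\bibitem[GLP]{GLP} L. Gruson, R. Lazarsfeld, and C. Peskine, \emph{On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. \textbf{72} (1983), 491--506.

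\bibitem[HK]{HK} J. I. Han and S. Kwak, \emph{Surface counterexamples to the Eisenbud-Goto conjecture}, arXiv:2210.07174.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[Kw1]{Kw1} S. Kwak, \emph{Castelnuovo regularity for smooth subvarieties of dimensions $3$ and $4$}, J. Algebraic Geom. \textbf{7} (1998), 195--206.

\bibitem[Kw2]{Kw2} S. Kwak, \emph{Generic projection methods in Castelnuovo regularity of projective varieties}, arXiv:math/9804114.

\bibitem[L]{L} R. Lazarsfeld, \emph{A sharp Castelnuovo bound for smooth surfaces}, Duke Math. J. \textbf{55} (1987), 423--429.

\bibitem[Ma]{Ma} J. Mather, \emph{Generic projections}, Ann. of Math. (2) \textbf{98} (1973), 226--245.

\bibitem[MP]{MP} J. McCullough and I. Peeva, \emph{Counterexamples to the Eisenbud-Goto regularity conjecture}, J. Amer. Math. Soc. \textbf{31} (2018), 473--496.

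\bibitem[Ni]{Ni} W. Niu, \emph{Castelnuovo-Mumford regularity bounds for singular surfaces}, Math. Z. \textbf{280} (2015), 609--620.

\bibitem[NP]{NP} W. Niu and J. Park, \emph{A Castelnuovo-Mumford regularity bound for threefolds with rational singularities}, arXiv:2203.04601.

\bibitem[P]{P} H. Pinkham, \emph{A Castelnuovo bound for smooth surfaces}, Invent. Math. \textbf{83} (1986), 321--332.

\bibitem[R]{R} Z. Ran, \emph{The (dimension+2)-secant lemma}, Invent. Math. \textbf{106} (1991), 65--71.

\bibitem[Sh]{Sh} K. Shibata, \emph{Upper bound of the multiplicity of a Du Bois singularity}, Proc. Amer. Math. Soc. \textbf{145} (2017), 1053--1059.

\bibitem[Si]{Si} J. Sidman, \emph{On the Castelnuovo-Mumford regularity of products of ideal sheaves}, Adv. Geom. \textbf{2} (2002), 219--229.

\end{thebibliography}

\end{document}
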